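\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\boldsymbol{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Regularization by noise beyond $C^\infty$]{Regularization by Noise Beyond $C^\infty$:\\ The Exact Smoothness of the Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sum of fractional Brownian motions whose Hurst parameters tend to zero is known to give singular ODE's a $C^\infty$ flow. We determine how smooth this flow is. The weights of the sum are arbitrary, and the drift is a distribution of any finite order which is $q$-integrable in time for some $q>1$. We prove path-by-path well-posedness and give a necessary and sufficient condition, in terms of $q$ and the variance of the noise, for all these flows to lie in a given Denjoy--Carleman class. Every Gevrey order occurs as the exact regularity. A class can be reached by a continuous noise if and only if it is not quasi-analytic, while discontinuous noises of the same form give real analytic flows. The condition $q>1$ cannot be removed.
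\end{abstract}

\maketitle

\section{Introduction}

The equation $\dot X_t=b(t,X_t)$ in $\R^d$ is in general ill-posed when $b$ is not Lipschitz. We study its perturbation
\begin{equation}\label{SDE}
X^x_t=x+\int_0^t b(r,X^x_r)\,dr+w_t,\qquad 0\le t\le 1,
\end{equation}
by a very rough Gaussian process $w$. The main example is
\begin{equation}\label{B}
\mathbb B_t=\sum_{n\ge1}\lambda_nB^{H_n,n}_t ,
\end{equation}
where the $B^{H_n,n}$ are independent $d$-dimensional fractional Brownian motions with Hurst parameters $H_n\in(0,\frac12)$ tending to $0$. This noise was introduced by Amine, Ba\~nos and Proske \cite{ABP}. They proved that for suitably chosen weights $\lambda_n$, and for
\[
b\in L^q([0,1];L^p(\R^d))\cap L^1(\R^d;L^\infty([0,1])),\qquad p,q>2,
\]
there is a unique strong solution, and that it is $C^\infty$ in $x$.

Our aim is to find the exact regularity of the flow. We assume only that $\lambda_n\neq0$ and $\sum\lambda_n^2<\infty$, and we take $b$ in $L^q\cC^{-N}:=L^q([0,1];B^{-N}_{\infty,\infty})$ with any $N\geq 1$ and $q\in(1,\infty]$. Put
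\begin{equation}\label{frakM}
\sigma(h)^2=\sum_{n\ge1}\lambda_n^2h^{2H_n},\qquad
\theta=\min\Big(\frac12,1-\frac1q\Big),\qquad
\fM_k=\sqrt{k!}\,\max_{0<h\le1}\frac{h^\theta}{\sigma(h)^k}.
\end{equation}
A \emph{weight sequence} is a sequence $M_k=k!\,m_k$ with $(m_k)$ log-convex and $m_0=1\le m_1$. It is \emph{derivation closed} if $M_{k+1}\le C^{k+1}M_k$. The Denjoy--Carleman class $C^M$ consists of the smooth maps $u$ which locally satisfy $|D^ku|\le C^kM_k$ for all $k\ge1$. The decisive condition is
\begin{equation}\label{C}
\sup_{k\ge1}\big(\fM_{k+j}/M_k\big)^{1/k}<\infty\qquad\text{for every }j\ge0 .
\end{equation}
For derivation closed $M$ it suffices to check $j=0$.

\begin{thm}\label{main}
Let $w$ be the process \eqref{B}, or any regularizing process in the sense of Definition \ref{noise}. Let $q\in(1,\infty]$ and let $M$ be a weight sequence.
\begin{enumerate}
\item[(i)] Let $b\in L^q\cC^{-N}$. Almost surely, \eqref{SDE} has exactly one solution for every $x$. The solution is adapted, and $x\mapsto X^x_t$ is a $C^\infty$ diffeomorphism for every $t$.
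\item[(ii)] If \eqref{C} holds, then for every such $b$ and every $R\ge1$ there is a random variable $\Gamma_R$, with moments of all orders, such that
\[
|D_x^kX^x_t|\le\Gamma_R^kM_k\qquad(k\ge1,\ |x|\le R,\ 0\le t\le1).
\]
\item[(iii)] If \eqref{C} fails, there are $N$ and $b\in L^q\cC^{-N}$ with the following property. Almost surely, for all $t$ outside a meagre set, $x\mapsto X_t^x$ is of class $C^M$ on no non-empty open set. If $q\ge2$, then $b$ can be taken time-independent. If $M$ is derivation closed, then $b$ can moreover be taken in $L^q([0,1];C^l_b)$ for every $l$.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, one null set serves for all time-independent drifts.
\end{thm}

Solutions are defined in Section \ref{secsol}. For Borel functions $b\in L^q([0,1];L^p)$, $1\le p\le\infty$, they are exactly the solutions in the usual sense (Proposition \ref{classical}). So the theorem contains the existence, uniqueness and flow results of \cite{ABP}. We do not discuss Malliavin differentiability.

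The choice $M_k=k!^s$ gives the Gevrey class of order $s$, and $s=1$ gives the real analytic maps.

\begin{cor}\label{gevrey}
Let $s\ge1$ and $q>1$. The flow is almost surely Gevrey of order $s$ for every drift in $\bigcup_NL^q\cC^{-N}$ if and only if
\begin{equation}\label{G}
\liminf_{h\to0}\ \sigma(h)\,(\log 1/h)^{s-1/2}>0 .
\end{equation}
If \eqref{G} fails, there is a time-independent counterexample $b\in C_b^\infty$. For $H_n=2^{-n-1}$ and $\lambda_n=H_n^{s-1/2}$ the optimal order is exactly $s$.
\end{cor}

\begin{cor}\label{barrier}
Let $M$ be a weight sequence. If $\sum_kM_k^{-1/k}<\infty$, there is a process \eqref{B} with continuous paths for which \eqref{C} holds for all $q>1$. If $\sum_kM_k^{-1/k}=\infty$, there is $b\in C_c^\infty$ such that $x\mapsto X^x_t$ is not in $C^M$ for any $t>0$ and any continuous path $w$ with $w_0=0$.
\end{cor}

The range of $q$ is also optimal: for $q=1$ no continuous noise restores uniqueness (Proposition \ref{qone}).

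\medskip
Let us place these results in the literature. Regularization by Brownian noise goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}, and path-by-path uniqueness to Davie \cite{Da}. For a single fractional Brownian motion, Catellier and Gubinelli \cite{CG} treated distributional drifts by means of averaged fields, and Ba\~nos, Nilssen and Proske \cite{BNP} obtained $C^k$ flows for small Hurst parameters. Galeati and Gerencs\'er \cite{GGe} reached the full subcritical range for $q\in(1,2]$, with $C^1$ flows. See \cite{BLM} and \cite{HR} for recent uniqueness and non-uniqueness theorems.

The works closest to ours concern infinite regularization. Harang and Perkowski \cite{HP} proved that \eqref{B} and a logarithmic Brownian motion give $C^\infty$ flows for time-independent distributional drifts. Galeati and Gubinelli \cite{GG1} obtained $C^\infty$ flows for prevalent continuous paths; their treatment of time-dependent drifts requires $q>2$. On the linear level, Berman \cite{Be} related analyticity of local times to unboundedness of paths, and Galeati and Gubinelli \cite{GG2} introduced a notion of exponential irregularity of a path. We know of no earlier result that gives flows better than $C^\infty$ for singular drifts, or that identifies their exact class. Part (i) alone could presumably be reached by the methods of \cite{GGe}. The substance of the theorem is in (ii) and (iii).

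\medskip
The proof has three ingredients.

\textbf{1.} \emph{Averaging one frequency block at a time.} We bound the time integral of each Littlewood--Paley block of $b$ along $w$, losing only a power of the frequency. The argument is the dyadic martingale decomposition behind L\^e's stochastic sewing lemma \cite{Le}.

\textbf{2.} \emph{An iteration in the complex domain.} We add the blocks to the equation one by one and control the flows on shrinking complex balls, in the spirit of Moser's analytic smoothing \cite{Mo}. The radii are adapted to the order of the derivative being estimated, which preserves the exponent $\theta$. Neither Young integration nor a change of measure is needed.

\textbf{3.} \emph{A second moment argument.} Among many short time intervals we find one on which the averaging is essentially no better than our upper bound. A lacunary drift turns this into a large derivative of the flow.

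\medskip
Section \ref{secframe} contains the framework and Section \ref{secnoise} the estimates on the noise. In Section \ref{secconstr} we construct the flow and prove (i) and (ii). Section \ref{secopt} proves (iii) and the corollaries.

\subsection{Notation}
Constants $C,c>0$ may change from line to line. We write $\la x\ra=(1+|x|^2)^{1/2}$, $\ii$ for the imaginary unit, and $|D^ku|$ for the norm of the $k$-linear map $D^ku$. For a random variable, $\|\cdot\|_p$ is the norm in $L^p(\Omega)$. For a function of time, it is the norm in $L^p([0,1])$. The index $N\ge1$ is an integer. Other finite time horizons reduce to $[0,1]$ by scaling.

\section{Framework}\label{secframe}

\subsection{Littlewood--Paley blocks}
Fix a smooth radial $\chi$ with $\chi(\eta)=1$ for $|\eta|\le1$ and $\chi(\eta)=0$ for $|\eta|\ge2$. Put $S_j=\chi(2^{-j}D)$, $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. The norm of $\cC^{-N}=B^{-N}_{\infty,\infty}$ is $\sup_j2^{-jN}\|\Delta_ju\|_\infty$. We write $b\in L^q\cC^{-N}$ if $t\mapsto b(t,\cdot)$ is weakly measurable and
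\[
g(t):=\|b(t,\cdot)\|_{\cC^{-N}}\in L^q([0,1]).
\]
We need two standard kernel estimates; compare \cite[Chapter 2]{BCD}.

Let $\widehat\varphi$ be smooth, supported in $\{|\eta|\le3\}$ and equal to $1$ on $\{|\eta|\le2\}$. Put $\varphi_j=2^{jd}\varphi(2^j\cdot)$. If $u$ has spectrum in $\{|\eta|\le2^{j+1}\}$, then $u=\varphi_j*u$. If also $|u(x)|\le a\la x\ra^\kappa$ with $\kappa\in\{0,1\}$, the Paley--Wiener bounds for $\varphi$ show that $u$ is entire and
\begin{equation}\label{bern}
|D^lu(z)|\le Ca\,2^{jl}\la\re z\ra^\kappa e^{3\cdot2^j|\im z|},\qquad z\in\mathbb C^d,\ l\le2 .
\end{equation}

Let $\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal $1$ on $\{\frac12\le|\eta|\le2\}$, and let $\widehat{K_j}=\psi(2^{-j}\cdot)$. Then $\Delta_ju=K_j*\Delta_ju$ for $j\ge1$. Let $P_v$ be convolution with the Gaussian density of covariance $vI$. Every derivative of $\psi(\eta)e^{-v|\eta|^2/2}$ is $O(e^{-cv})$, so by scaling
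\begin{equation}\label{heat}
|P_vK_j(y)|\le C2^{jd}\la2^jy\ra^{-d-1}e^{-c4^jv},\qquad v\ge0 .
\end{equation}

\subsection{Denjoy--Carleman classes}
For a weight sequence, $m_k$ and $m_k^{1/k}$ are non-decreasing. The following facts are due to Roumieu and Komatsu; see \cite{RS}. We need them with uniform constants, so a proof is given in the Appendix.

\begin{lem}\label{comp}
Let $\Gamma,\Gamma'\ge1$ and suppose that $|D^ku(x)|\le\Gamma^kM_k$ for all $k\ge1$.
\begin{enumerate}
\item[(a)] If $|D^kv(u(x))|\le\Gamma'^kM_k$ for all $k\geq1$, then $|D^k(v\circ u)(x)|\le(2m_1\Gamma\Gamma')^kM_k$.
\item[(b)] If $d=1$ and $|u'(x)|\ge1/\Gamma$, then $|D^ku^{-1}(u(x))|\le C^kM_k$ for all $k\ge1$, with $C$ depending only on $\Gamma$ and $m_1$.
\end{enumerate}
\end{lem}

\subsection{Solutions}\label{secsol}
Fix a path of $w$ and set
\[
f_j(t,y)=\Delta_jb(t,y+w_t),\qquad F_n=\sum_{j=0}^nf_j,\qquad A_j(s,t;y)=\int_s^tf_j(r,y)\,dr .
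\]

\begin{defn}\label{sol}
A \emph{solution} of \eqref{SDE} is a path $X=Y+w$, where $Y$ is continuous, has finite $p$-variation for some $p<\infty$, and satisfies
\[
Y_t=x+\lim_{n\to\infty}\int_0^tF_n(r,Y_r)\,dr,\qquad 0\le t\le1 .
\]
\end{defn}

No adaptedness is required, so uniqueness is meant path by path. The path $w$ need only be measurable. For $s,t\in[0,1]$, in either order, $\Phi^n_{s,t}$ denotes the classical flow of $\dot y=F_n(t,y)$. We put $F_{-1}=0$ and $\Phi^{-1}_{s,t}=\mathrm{id}$; here $-1$ is an index.

\section{The Regularizing Process}\label{secnoise}

Let $w$ be a jointly measurable centred Gaussian process with independent, identically distributed coordinates and $w_0=0$. Let $(\cF_t)$ be its completed natural filtration and $E_s=E[\,\cdot\,|\cF_s]$.

\begin{defn}\label{noise}
We call $w$ a \emph{regularizing process} if there are $c_0,C_0>0$ and a continuous, strictly increasing function $\sigma$ on $[0,1]$ with $\sigma(0)=0$ such that:
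\begin{enumerate}
\item[(N1)] $\Var(w^1_t|\cF_s)\ge c_0\sigma(t-s)^2$ and $E|w^1_t-w^1_s|^2\le\sigma(t-s)^2$ for $s\le t$.
\item[(N2)] $h^\varepsilon/\sigma(h)\to0$ as $h\to0$, for every $\varepsilon>0$.
\item[(N3)] If $I,I'$ are intervals of length at most $\ell$ at distance at least $\varrho\ge\ell$, then
\[
|\Cov(w^1_t-w^1_u,\,w^1_{t'}-w^1_{u'})|\le C_0\ell/\varrho\qquad(t,u\in I,\ t',u'\in I').
\]
\end{enumerate}
The sequence $\fM_k$ is then defined by \eqref{frakM} with this $\sigma$. It is finite by (N2).
\end{defn}

\begin{prop}\label{examples}
A measurable version of \eqref{B} is a regularizing process, with $\sigma$ as in \eqref{frakM}. For $a>\frac12$, so is
\[
w_t=\int_0^t\kappa(t-r)\,dW_r,\qquad \kappa(t)=t^{-1/2}\big(2a+\log(1/t)\big)^{-a},
\]
with $\sigma(h)^2=\frac2{2a-1}(2a+\log(1/h))^{1-2a}$. Here $W$ is a Brownian motion in $\R^d$.
\end{prop}

The second process is a time-rescaled form of the logarithmic Brownian motion of \cite{HP}. By Corollary \ref{gevrey}, its flows have optimal Gevrey order $\max(a,1)$.

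\begin{proof}
For a decreasing kernel $\kappa\ge0$ we have $(\kappa(r)-\kappa(r+h))^2\le\kappa(r)^2-\kappa(r+h)^2$. Hence
\[
\int_0^T(\kappa(r)-\kappa(r+h))^2dr\le\int_0^h\kappa(r)^2dr .
\]
So for a moving average with kernel $\kappa$, the driving noise on $[s,s+h]$ contributes at least half of the variance of the increment over $[s,s+h]$. This applies to the second process. It also applies to each fractional Brownian motion in its Mandelbrot--Van Ness representation, where $\kappa(r)$ is a multiple of $r^{H_n-1/2}$. Conditioning on the past of the driving noises can only lower the variance. Thus (N1) holds with $c_0=\frac12$ in both cases.

For \eqref{B}, (N2) follows from $\sigma(h)\ge|\lambda_n|h^{H_n}$. The covariance in (N3) is, up to sign, the integral of $\frac12(\sigma^2)''(|r-r'|)$ over $[u,t]\times[u',t']$, and $|(\sigma^2)''(h)|\le\sigma(1)^2h^{-2}$. For the second process, (N2) is clear. Since $|\kappa'(r)|\le r^{-3/2}$, the Cauchy--Schwarz inequality bounds the covariance in (N3) by $\sigma(1)\ell(\int_\varrho^\infty r^{-3}dr)^{1/2}$.
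\end{proof}

From now on $w$ is a regularizing process. Define
\[
\epsilon(\xi)=\max_{0<h\le1}h^\theta e^{-\xi^2\sigma(h)^2},\qquad \xi>0 .
\]
Since $y^ke^{-y^2}\le\sqrt{k!}$ for $y\ge0$, we have
\begin{equation}\label{eps}
\epsilon(\xi)\le\fM_k\,\xi^{-k}\qquad\text{for all }k\ge0 .
\end{equation}

\begin{lem}\label{avg}
Let $\bar q=\min(q,2)$, $p\ge2$ and $\xi>0$. Let $\beta_r=u(r,w_r)$ with $u$ Borel, and suppose that
\[
\|E_s\beta_r\|_p\le\gamma(r)e^{-\xi^2\sigma(r-s)^2},\qquad 0\le s\le r\le1 .
\]
Then
\[
\Big\|\sup_{t\le1}\Big|\int_0^t\beta_r\,dr\Big|\Big\|_p\le C\sqrt p\,\|\gamma\|_{\bar q}\,(1+\xi)^4\epsilon(\xi).
\]
\end{lem}

\begin{proof}
Let $\pi_l(r)=2^{-l}\lfloor2^lr\rfloor$. As $w$ is continuous in $L^2$, $w_r$ is measurable with respect to $\cF_{r-}$. By martingale convergence and dominated convergence,
\[
\beta_r=E_0\beta_r+\sum_{l\ge0}(E_{\pi_{l+1}(r)}-E_{\pi_l(r)})\beta_r\qquad\text{in }L^1(dr;L^p(\Omega)).
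\]
Put $e_l=\|e^{-\xi^2\sigma^2}\|_{L^{1/\theta}(0,2^{-l})}$, and note that $1/\bar q+\theta=1$. By H\"older's inequality, the first term contributes at most $\|\gamma\|_{\bar q}\,e_0$.

Let $I=[s,s+2^{-l})$ be a dyadic interval with midpoint $s'$. The $l$-th term of the series vanishes on the left half of $I$. Its integral over $I$ is
\[
D_I=\int_{s'}^{s+2^{-l}}(E_{s'}-E_s)\beta_r\,dr .
\]
Let $\bar D_I$ be the same integral with absolute values inside. Then $\|\bar D_I\|_p\le2\|\gamma\|_{L^{\bar q}(I)}e_l$. Since $\bar q\le2$, it follows that $\sum_I\|\bar D_I\|_p^2\le4\|\gamma\|_{\bar q}^2e_l^2$.

For fixed $l$ the $D_I$ are martingale differences. Rio's inequality \cite[Theorem 2.1]{Rio} states that $\|\sum D_I\|_p^2\le(p-1)\sum\|D_I\|_p^2$ for real martingale differences. Together with Doob's inequality it bounds the largest partial sum in $L^p$ by $C\sqrt p\|\gamma\|_{\bar q}e_l$. The incomplete interval containing $t$ contributes at most $\max_I\bar D_I$, and $\|\max_I\bar D_I\|_p\le(\sum_I\|\bar D_I\|_p^2)^{1/2}$.

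It remains to sum over $l$. Splitting $(0,2^{-l})$ dyadically gives $e_l\le\sum_{i>l}\min(\epsilon(\xi),2^{-i\theta})$. Hence
\[
\sum_{l\geq0}e_l\le C\epsilon(\xi)\big(1+\log(1/\epsilon(\xi))\big)^2\le C(1+\xi)^4\epsilon(\xi),
\]
because $e^{-\xi^2\sigma(1)^2}\le\epsilon(\xi)\le1$.
\end{proof}

\begin{prop}\label{blocks}
There is $c_1>0$ such that the following holds with $a_j=2^{j(N+d+5)}\epsilon(c_12^j)$. For every $b\in L^q\cC^{-N}$ there is a random variable $\Xi\ge1$ with $\|\Xi\|_p\le C\sqrt p\,(1+\|g\|_q)$ for all $p\ge1$ and
\begin{equation}\label{Abound}
|A_j(s,t;x)|\le\Xi\la x\ra a_j\qquad\text{for all }j,s,t,x .
\end{equation}
For time-independent $b$, \eqref{Abound} also holds with $\Xi=1+\|b\|_{\cC^{-N}}\Xi_0$, where $\Xi_0$ is integrable and does not depend on $b$ or $N$.
\end{prop}

\begin{proof}
The block $j=0$ is bounded by $\|g\|_1$, so let $j\ge1$. Given $\cF_s$, the vector $w_r$ is Gaussian with mean $E_sw_r$ and covariance $vI$, where $v\ge c_0\sigma(r-s)^2$. By \eqref{heat}, for a suitable $c_1$,
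\[
|E_sf_j(r,y)|=|P_vK_j*\Delta_jb(r,\cdot)|(y+E_sw_r)\le C2^{jN}g(r)e^{-c_1^24^j\sigma(r-s)^2}.
\]
Put $A_j^*(y)=\sup_t|A_j(0,t;y)|$. Lemma \ref{avg} gives
\[
\|A^*_j(y)\|_p\le C\sqrt p\,\|g\|_q2^{j(N+4)}\epsilon(c_12^j).
\]
We have $A_j=\varphi_j*A_j$ and $\la y\ra\le2\la x\ra\la x-y\ra$. So H\"older's inequality yields
\[
\sup_{s,t,x}\frac{|A_j(s,t;x)|}{\la x\ra}\le C2^{jd}\Big(\int_{\R^d}\la y\ra^{-d-1}A_j^*(y)^{d+1}dy\Big)^{1/(d+1)} .
\]
By Minkowski's inequality, for $p\ge d+1$ the right side has $L^p$ norm at most $C\sqrt p\|g\|_q2^{-j}a_j$. Divide by $a_j$, sum over $j$ and add $1$ to obtain $\Xi$.

If $b$ does not depend on time, then $f_j(r,x)=\int\Delta_jb(x-y)K_j(y+w_r)\,dy$. Hence
\[
|A_j|\le2^{jN+1}\|b\|_{\cC^{-N}}\,k_j,\qquad k_j=\int_{\R^d}\sup_t\Big|\int_0^tK_j(y+w_r)\,dr\Big|\,dy .
\]
The vectors $E_sw_r$ have uniformly bounded moments, so \eqref{heat} gives
\[
\|E_sK_j(y+w_r)\|_2\le C2^{jd}\la y\ra^{-d-1}e^{-c_1^24^j\sigma(r-s)^2}.
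\]
By Lemma \ref{avg}, $Ek_j\le C2^{j(d+4)}\epsilon(c_12^j)$. We take $\Xi_0=C+2\sum_{j\geq1}k_j2^{-j(d+5)}/\epsilon(c_12^j)$.
\end{proof}

\section{Construction of the Solution and of its Flow}\label{secconstr}

We proceed in four steps.
\begin{enumerate}
\item We estimate all derivatives of $\Phi^n-\Phi^{n-1}$ on short time intervals.
\item We compose these estimates and obtain a limit flow $\Phi$.
\item We show that $\Phi$ gives the only solution.
\item We identify this solution with the usual one when $b$ is a function.
\end{enumerate}

Let $b\in L^q\cC^{-N}$, and let $M$ satisfy \eqref{C}. Such an $M$ always exists: let $m_k/m_{k-1}$ increase so fast that $M_k\ge\max_{j\le2k}\fM_j$ for $k\geq1$. Put $K=14N+27$. By \eqref{eps} and \eqref{C} there is a deterministic $\Lambda\ge1$ such that
\begin{equation}\label{decay}
a_j\,2^{j(k+K)}\le\Lambda^{k+1}M_k\qquad\text{for all }j,k\ge0 .
\end{equation}
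In particular $a_j=O(2^{-j\nu})$ for every $\nu$. In the first three steps we fix a path for which \eqref{Abound} holds, and the arguments are deterministic.

\begin{prop}\label{short}
There are $c\in(0,1]$ and $C\ge1$, depending only on $d,N,\Lambda$, with the following property. If
\[
G:=\Big|\int_s^tg(r)\,dr\Big|\le c\,(\Xi\la x\ra)^{-1/2},
\]
then for all $n\ge0$ and $k\ge1$ we have $|\Phi^n_{s,t}(x)-x|\le1$ and
\begin{align}
|(\Phi^n_{s,t}-\Phi^{n-1}_{s,t})(x)|&\le C\,\Xi\la x\ra2^{n(3N+6)}a_n,\label{short0}\\
|D^k(\Phi^n_{s,t}-\Phi^{n-1}_{s,t})(x)|&\le2^{-n}\,\Xi\la x\ra\,C^kM_k .\label{shortk}
\end{align}
\end{prop}

\begin{proof}
By time reversal we may assume $s<t$. Fix $k\ge1$ and, for $n\ge-1$, set
\[
\delta=\frac1{144e\Lambda},\qquad\rho=\delta m_k^{-1/k},\qquad\mu_n=\min(2^n\rho,\delta k),\qquad r_n=2^{-n}(1+\mu_n).
\]
Then $r_{-1}\le3$ and $r_n+2^{-n}\le r_{n-1}\le2r_n$. Let $\mathcal B_n$ be the open ball in $\mathbb C^d$ with centre $x$ and radius $r_n$. Consider the convex set
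\[
\mathcal U_n=\{y\in\mathbb C^d:\ |y-x|\le5,\ |\im y|\le4r_n\}.
\]
Put
\[
\alpha_n=\min(\Xi\la x\ra a_n,\,2^{nN}G),\qquad\Pi_n=C_12^{n(N+2)}e^{12\mu_n}.
\]
By \eqref{bern} we can choose $C_1=C_1(d,N)\ge1$ such that, on $\mathcal U_n$ and for $r\in[s,t]$, $l\le2$,
\begin{equation}\label{onU}
|D^lF_{n-1}(r,\cdot)|,\ |F_n(r,\cdot)|\le\Pi_ng(r),\qquad|D^lA_n(s,r;\cdot)|\le\Pi_n\alpha_n .
\end{equation}

\emph{Smallness.} Let $l=\lfloor144\mu_n\rfloor$. Then $l\le k$, so $M_l\le(l\,m_k^{1/k})^l$. Also $l\,m_k^{1/k}2^{-n}\le144\delta$. Thus \eqref{decay} with index $l$ gives $a_n2^{nK}\le\Lambda(144\Lambda\delta)^l=\Lambda e^{-l}$, whence
\[
a_n2^{nK}e^{144\mu_n}\le e\Lambda .
\]
Since $\alpha_n\le(\Xi\la x\ra a_n)^{1/3}(2^{nN}G)^{2/3}$, we get
\begin{equation}\label{small}
\Pi_n^4\alpha_n\le(\Xi\la x\ra G^2)^{1/3}\big(C_1^{12}2^{n(14N+24)}e^{144\mu_n}a_n\big)^{1/3}\le\frac{2^{-n}}{200}
\end{equation}
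if $c$ is small enough. The choice of $c$ does not depend on $k$. Put $\varepsilon_n=16\Pi_n^3\alpha_n$. Then
\[
\varepsilon_n\le2^{-n},\qquad\varepsilon_n<\frac1{6\Pi_n},\qquad\sum_{n\ge0}2^n\varepsilon_n\le\frac12 .
\]

\emph{Induction.} Let $y^n_r(z)$ be the solution of $\dot y=F_n(r,y)$ with $y^n_s(z)=z\in\mathbb C^d$. We claim that for $z\in\mathcal B_{n-1}$ it exists on $[s,t]$, and hence is holomorphic in $z$, and that
\begin{equation}\label{claim}
|y^n_r(z)-y_r^{n-1}(z)|\le\varepsilon_n,\qquad r\in[s,t].
\end{equation}
Assume this for all indices $0\le j<n$. Cauchy's inequality gives $|D(y^j_r-y^{j-1}_r)|\le2^j\varepsilon_j$ on $\mathcal B_j$. Writing $J_r=Dy_r^{n-1}$, we obtain on $\mathcal B_{n-1}$
\[
|y_r^{n-1}-z|\le\tfrac12,\qquad|J_r-I|\le\tfrac12 .
\]
As $y^{n-1}_r(x)$ is real, it follows that $|\im y_r^{n-1}|\le\frac32r_{n-1}\le3r_n$.

Fix $z\in\mathcal B_{n-1}$ and put $Z=y^n-y^{n-1}$. We work up to the first time at which $|Z|=1/(6\Pi_n)$. Since $1/(6\Pi_n)\le2^{-n}$, both curves stay in $\mathcal U_n$ until then. Integration by parts gives
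\[
Q_r:=\int_s^rf_n(u,y^n_u)\,du=A_n(s,r;y^n_r)-\int_s^rDA_n(s,u;y^n_u)F_n(u,y^n_u)\,du .
\]
By \eqref{onU} and $G\le1$ we have $|Q_r|\le2\Pi_n^2\alpha_n$. The function $V=Z-Q$ vanishes at $s$ and satisfies
\[
\dot V_r=F_{n-1}(r,y^n_r)-F_{n-1}(r,y^{n-1}_r)=DF_{n-1}(r,y^{n-1}_r)V_r+\mathcal E_r ,
\]
where $|\mathcal E_r|\le\Pi_ng(r)(|Q_r|+|Z_r|^2)$. Hence $V_r=\int_s^rJ_rJ_u^{-1}\mathcal E_u\,du$, and $|J_rJ_u^{-1}|\le3$. Therefore
\[
\sup|Z|\le8\Pi_n^3\alpha_n+3\Pi_n\sup|Z|^2\le\tfrac12\varepsilon_n+\tfrac12\sup|Z| .
\]
So $\sup|Z|\le\varepsilon_n<1/(6\Pi_n)$. The threshold is never reached, and \eqref{claim} follows.

\emph{Conclusion.} Summing \eqref{claim} gives $|\Phi^n_{s,t}(x)-x|\le1$. The choice $k=1$ gives \eqref{short0}. By Cauchy's inequality and polarization, the left side of \eqref{shortk} is at most $(k/r_n)^k\varepsilon_n$.

If $2^n\rho\le\delta k$, then $r_n\ge\rho$, and this is at most $2^{-n}(e/\delta)^kM_k$. Otherwise $r_n\ge\delta k2^{-n}$, and it is at most
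\[
16C_1^3\,\delta^{-k}e^{36\delta k}\,\Xi\la x\ra\,2^{n(k+3N+6)}a_n .
\]
By \eqref{decay}, this gives \eqref{shortk}.
\end{proof}

\begin{prop}\label{global}
The flows $\Phi^n$ converge, with all spatial derivatives, to a flow $\Phi$ of diffeomorphisms. The convergence is locally uniform in $x$ and uniform in $s,t$. For all $R\geq1$ and $\nu>0$,
\begin{equation}\label{rate}
\sup_{s,t}\sup_{|x|\le R}|\Phi^n_{s,t}(x)-\Phi_{s,t}(x)|=O(2^{-n\nu}).
\end{equation}
For all $n,s,t$, $|x|\le R$ and $k\ge1$,
\begin{equation}\label{Mbound}
|D^k\Phi^n_{s,t}(x)|,\ |D^k\Phi_{s,t}(x)|\le\Gamma_R^kM_k,\qquad\Gamma_R=\exp\big(C_R\,\Xi\log(e\Xi)\big),
\end{equation}
where $C_R$ depends only on $R,d,N,\Lambda,m_1,\|g\|_1$.
\end{prop}

\begin{proof}
Let $L=\lceil R+1+2c^{-2}\|g\|_1^2\Xi\rceil$. Cut the interval between $s$ and $t$ into $L$ pieces, on each of which $\int g\le\|g\|_1/L$. Since $\|g\|_1/L\le c(2L\Xi)^{-1/2}$, Proposition \ref{short} applies on each piece at all points $y$ with $|y|\le R+L$. Each step moves a point by at most $1$, so a trajectory starting in $\{|x|\le R\}$ meets only such points.

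Summing \eqref{shortk} over $n$ shows that each of the $L$ maps has $k$-th derivative at most $(CL\Xi)^kM_k$ at these points. Lemma \ref{comp}(a) then gives $|D^k\Phi^n_{s,t}(x)|\le(C'L\Xi)^{Lk}M_k$. This is \eqref{Mbound} for $\Phi^n$.

In particular the $\Phi^n_{s,t}$ are locally Lipschitz, uniformly in $n,s,t$. Replace the $L$ factors of $\Phi^n_{s,t}$ by those of $\Phi^{n-1}_{s,t}$ one at a time and use \eqref{short0}. This gives $|\Phi^n_{s,t}-\Phi^{n-1}_{s,t}|=O(2^{-n\nu})$ on $\{|x|\le R\}$, and so \eqref{rate}. The derivatives converge by interpolation with \eqref{Mbound}. The identity $\Phi_{u,t}\circ\Phi_{s,u}=\Phi_{s,t}$ passes to the limit for all $s,u,t$. Hence $\Phi_{t,s}$ is the inverse of $\Phi_{s,t}$.
\end{proof}

\begin{lem}\label{along}
Let $Y$ be continuous, with supremum norm and $p$-variation norm at most $R$. Then for every $\nu>0$
\[
\sup_t\Big|\int_0^tf_j(r,Y_r)\,dr\Big|\le C_{R,p,\nu}\,(\Xi+\|g\|_1)\,2^{-j\nu}.
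\]
\end{lem}

\begin{proof}
Let $\delta\in(0,1]$. Cut $[0,t]$ into at most $1+(R/\delta)^p$ intervals, on each of which $Y$ stays within $\delta$ of its initial value. Freeze $Y$ at these values. By \eqref{Abound} and \eqref{bern}, the integral is at most
\[
(1+(R/\delta)^p)\,\Xi\la R\ra a_j+C\delta2^{j(N+1)}\|g\|_1 .
\]
Take $\delta=2^{-j(\nu+N+1)}$ and use \eqref{decay}.
\end{proof}

We can now state the main result of this section, which contains Theorem \ref{main}(i) and (ii). Deducing path-by-path uniqueness from a regular flow is an idea of Shaposhnikov \cite{Sh}.

\begin{thm}\label{exist}
Almost surely, for every $x$, the path $X^x_t=\Phi_{0,t}(x)+w_t$ is the only solution of \eqref{SDE}. It is adapted, and $X^x-w$ has finite $p$-variation for every $p>1$. The flow satisfies \eqref{Mbound}, and $\Gamma_R$ has moments of all orders. For time-independent drifts the null set can be chosen independently of $b$.
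\end{thm}

\begin{proof}
Let $Y_t=\Phi_{0,t}(x)$ and $Y^n_t=\Phi^n_{0,t}(x)$. By \eqref{rate}, for all $n$,
\[
|Y_t-Y_s|\le2^{nN+1}\int_s^tg(r)\,dr+C_\nu2^{-n\nu}.
\]
Optimizing in $n$ gives $|Y_t-Y_s|\le C(\int_s^tg)^{\nu/(\nu+N)}$. So $Y$ has finite $p$-variation for every $p>1$. Moreover
\[
\int_0^1|F_n(r,Y_r)-F_n(r,Y^n_r)|\,dr\le C2^{n(N+1)}\|Y-Y^n\|_\infty\to0 .
\]
Hence $Y+w$ is a solution. It is adapted because each $Y^n$ is.

Now let $Y+w$ be any solution. Put $Q^n_t=\sum_{j>n}\int_0^tf_j(r,Y_r)\,dr$. By Lemma \ref{along}, $\|Q^n\|_\infty=O(2^{-n\nu})$ for all $\nu$. The path $U=Y-Q^n$ starts at $x$, is bounded uniformly in $n$, and satisfies $\dot U_r=F_n(r,Y_r)$. Differentiating $r\mapsto\Phi^n_{r,t}(U_r)$ gives
\[
U_t-\Phi^n_{0,t}(x)=\int_0^tD\Phi^n_{r,t}(U_r)\big[F_n(r,Y_r)-F_n(r,U_r)\big]dr .
\]
By \eqref{Mbound} the right side is $O(2^{n(N+1)}\|Q^n\|_\infty)$, which tends to $0$. Hence $Y_t=\Phi_{0,t}(x)$.

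By Proposition \ref{blocks}, $\Xi$ has Gaussian tails, so $\Gamma_R$ has all moments. For time-independent drifts the pathwise arguments apply on the single event $\{\Xi_0<\infty\}$.
\end{proof}

For the last step we use Davie's passage from continuous to Borel functions through open sets \cite{Da}.

\begin{prop}\label{classical}
Let $b\in L^q([0,1];L^p(\R^d))$ be a Borel function, with $q>1$ and $1\le p\le\infty$. Almost surely, for every $x$, the path $X^x$ is the only measurable path which satisfies $\int_0^1|b(r,X_r)|\,dr<\infty$ and solves \eqref{SDE} with a Lebesgue integral.
\end{prop}

\begin{proof}
We may assume $q\le2$. Recall that $L^p\subset\cC^{-d}$. For a Borel function $u$ put
\[
\mathcal N_R(u)=\sup_Y\int_0^1|u(r,Y_r+w_r)|\,dr ,
\]
where $Y$ runs over the continuous paths with supremum norm and $2$-variation norm at most $R$. We claim that for $p<\infty$, with $E^*$ the outer expectation,
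\begin{equation}\label{NR}
E^*\mathcal N_R(u)\le C_R\|u\|_{L^qL^p}.
\end{equation}
If $u$ is continuous with compact support, then $|u|=\sum_j\Delta_j|u|$ uniformly. In that case \eqref{NR} follows from Proposition \ref{blocks}, Lemma \ref{along} and homogeneity. Monotone convergence extends it to lower semicontinuous $u\ge0$. For general $u$, write $|u|=\sum_ic_i1_{E_i}$ with $c_i\geq0$ and bounded Borel sets $E_i$. Enlarging the $E_i$ slightly to open sets gives a lower semicontinuous majorant of almost the same norm. This proves \eqref{NR}. In particular, changing $b$ on a Lebesgue null set has almost surely no effect.

If $p<\infty$, then $S_nb\to b$ in $L^qL^p$. If $p=\infty$, then $(S_nb-b)1_{\{|x|\le R'\}}\to0$ in $L^qL^1$. The remaining part then contributes at most $C\int_0^1\|b(r,\cdot)\|_\infty1_{\{|w_r|>R'-R\}}dr$, which tends to $0$ as $R'\to\infty$. In both cases, along a subsequence, $\mathcal N_R(S_nb-b)\to0$ almost surely for all $R$.

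So for every continuous $Y$ of finite $2$-variation, the limit in Definition \ref{sol} equals the absolutely convergent integral $\int_0^tb(r,Y_r+w_r)\,dr$. This applies to $X^x-w$. It also applies to $X-w$ for any solution $X$ in the Lebesgue sense, since $X-w$ is then absolutely continuous. Theorem \ref{exist} completes the proof.
\end{proof}

\section{Optimality}\label{secopt}

To prove Theorem \ref{main}(iii) we use drifts $(\beta(t,x_1),0,\dots,0)$. So we may assume $d=1$ until the end of that proof. We first bound oscillatory integrals from below.

\begin{lem}\label{lower}
Let $j\in\mathbb Z$ satisfy $\limsup_k(\fM_{k+j}/M_k)^{1/k}=\infty$, and put $K=\max(20,(j+2)/\theta)$. Let $\Gamma\ge1$ and $n\in\mathbb N$. Then there are arbitrarily large $k$, and for each of them a frequency $\xi\ge\Gamma k$, a step function $\gamma\ge0$ and a finite family $\mathcal I$ of closed intervals in $[0,1]$, such that:
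\begin{enumerate}
\item[(a)] $\|\gamma\|_q\le\xi^{j+K}$, and $\gamma$ is constant if $q\ge2$.
\item[(b)] $|I|\le\xi^{-20}$ and $\int_I\gamma\le\xi^{-2}$ for all $I\in\mathcal I$.
\item[(c)] With probability at least $1-2^{-n}$, each window $[i/n,(i+1)/n]$, $0\le i<n$, contains some $I\in\mathcal I$ with
\[
\Big|\int_I\gamma(t)e^{\ii\xi w_t}dt\Big|\ge\Gamma^kM_k\,\xi^{-k}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Constants $C$ depend only on the noise, $q$ and $j$. Let $\Gamma_1\ge3\Gamma$ be fixed below. Take $k>|j|$ large with $\fM_{k'}\ge\Gamma_1^kM_k$, where $k'=k+j$. Let $h$ attain the maximum defining $\fM_{k'}$, and put $\xi=\sqrt{k'}/\sigma(h)$ and $c_2=\sqrt{c_0/2}$. By $k'^{k'}\geq k'!$, by \eqref{eps} and by (N2),
\begin{equation}\label{three}
h^\theta\xi^{k'}\ge\fM_{k'}\ge\Gamma_1^kM_k,\qquad\epsilon(c_2\xi)\le C^kh^\theta,\qquad h\xi^K\le Ck^{K/2}.
\end{equation}
The first inequality gives $\xi^{k+j}\ge(\Gamma_1k/e)^k$. Hence $\xi\ge\Gamma_1k/3\geq\Gamma k$ for large $k$.

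With a constant $\Theta\ge1$ to be fixed shortly, put
\[
\ell=\Theta^{-k}\xi^{-K},\qquad\ell_0=\min(h,\ell),\qquad
\ell_1=\begin{cases}\ell,&q\ge2,\\ \ell_0,&q<2,\end{cases}\qquad\varrho=\xi^3\ell .
\]
Then $\min(h,\ell_1)=\ell_0$, and $\ell_0\ge(C\Theta)^{-k}h$ by \eqref{three}. Let $\mathcal I$ consist of the intervals $[2i\varrho,2i\varrho+\ell_1]$, $i\in\mathbb N$, contained in $[0,1]$. For large $k$ each window contains at least $\Theta^k\xi^{K-3}/(4n)$ of them.

\emph{Moments.} Let $W_I=\int_Ie^{\ii\xi w_t}dt$ and $\kappa(t,u)=\exp(-\frac12\xi^2E|w_t-w_u|^2)$. Restricting the integral to $|t-u|\le h$ gives
\[
v_I:=E|W_I|^2=\iint_{I^2}\kappa(t,u)\,dt\,du\ge e^{-k}\ell_1\ell_0 .
\]
If $\ell_1\le h$, then $|W_I|^2\le\ell_1^2=\ell_1\ell_0$. If $\ell_1>h$, then $q\ge2$, $\theta=\frac12$ and $\ell_0=h$. Since $|E_se^{\ii\xi w_r}|\le e^{-c_2^2\xi^2\sigma(r-s)^2}$, Lemma \ref{avg} and \eqref{three} then give $\|W_I\|_4\le C^k\xi^4\sqrt{\ell_1\ell_0}$. In both cases $E|W_I|^4\le C^k\xi^{16}v_I^2$, with $C$ independent of $\Theta$. We choose $\Theta$ to be this constant.

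For $I\ne I'$ we have
\[
E|W_I|^2|W_{I'}|^2=\iint_{I^2}\iint_{I'^2}\kappa(t,u)\kappa(t',u')\,e^{-\xi^2\Cov(w_t-w_u,\,w_{t'}-w_{u'})}\,dt'\,du'\,dt\,du .
\]
By (N3) the exponent is at most $C_0/\xi$ in absolute value. As $\kappa>0$, it follows that
\[
|\Cov(|W_I|^2,|W_{I'}|^2)|\le Cv_Iv_{I'}/\xi .
\]
So the average of $|W_I|^2/v_I$ over the intervals in one window has mean $1$ and variance at most $4n\xi^{19-K}+C/\xi\le Cn/\xi$. By Chebyshev's inequality, with probability at least $1-Cn^2/\xi$, every window contains an $I$ with $|W_I|^2\ge v_I/2$. This probability exceeds $1-2^{-n}$ for large $k$.

\emph{The amplitude.} Let $\gamma=\Theta^{-k}\xi^j\ell_1^{\theta-1}$ on $[0,1]$ if $q\ge2$. If $q<2$, let $\gamma$ take this value on the intervals of $\mathcal I$ and vanish elsewhere. In the first case $\|\gamma\|_q=\Theta^{-k}\xi^j\ell^{-1/2}$. In the second, $\theta-1=-1/q$ and $\#\mathcal I\le1/\ell$, so $\|\gamma\|_q\le\Theta^{-k}\xi^j\ell^{-1/q}$. This proves (a). Next, $\int_I\gamma\le\xi^j\ell^\theta\le\xi^{j-K\theta}\le\xi^{-2}$, which proves (b).

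Finally, $\ell_1^{\theta-1}\sqrt{\ell_1\ell_0}=\ell_0^\theta$ in both cases. So if $|W_I|^2\ge v_I/2$, then
\[
\Big|\int_I\gamma e^{\ii\xi w_t}dt\Big|\ge C^{-k}\xi^jh^\theta\ge C^{-k}\Gamma_1^kM_k\,\xi^{-k}.
\]
Taking $\Gamma_1=\max(C,3)\Gamma$ gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
\emph{The drift.} Suppose that \eqref{C} fails for the index $j$. We construct
\[
\beta(t,x)=\sum_{n\ge1}\gamma_n(t)\cos(\xi_nx)
\]
inductively. Let $\beta^n$ be the $n$-th partial sum and $\Psi^n$ the flow of $\dot y=\beta^n(t,y+w_t)$.

The field $\beta^{n-1}$ is bounded and holomorphic in $x$ on a complex strip, uniformly in $t$. So there is a deterministic $L_n\ge1$, depending only on $\beta^{n-1}$, such that
\[
|\beta^{n-1}|+|\partial_x\beta^{n-1}|\le L_n,\qquad|\partial_x^k\Psi^{n-1}_{s,t}|\le L_n^kk!\quad(k\ge1).
\]
Apply Lemma \ref{lower} with $\Gamma=nL_n$ to obtain $k_n,\xi_n,\gamma_n$. Put
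\[
\delta_n=(nL_n)^{k_n}M_{k_n}\xi_n^{-k_n}.
\]
We take $k_n$ so large that $\xi_n\ge4\xi_{n-1}$ and $\xi_n\ge1/\delta_{n-1}$.

We have $\|\cos(\xi\,\cdot)\|_{\cC^{-N}}\le C\xi^{-N}$. So $\beta\in L^q\cC^{-N}$ for $N\ge j+K+1$, and $\beta$ is time-independent if $q\ge2$. If $M$ is derivation closed, the hypothesis of Lemma \ref{lower} holds for every smaller index as well. We then use the index $-n-21$ at step $n$. This gives $\|\gamma_n\|_q\le\xi_n^{-n-1}$, so $\beta\in L^q([0,1];C^l_b)$ for all $l$.

Let $\Phi$ be the flow of Theorem \ref{exist} for the drift $\beta$. If $2^{i+1}\le\xi_{n+1}<2^{i+2}$, then $S_i\beta=\beta^n$. By \eqref{rate}, almost surely,
\begin{equation}\label{tail}
\Phi_{s,t}(x)-\Psi^n_{s,t}(x)=O(\xi_{n+1}^{-2})=o(\delta_n),
\end{equation}
uniformly in $s,t$ and locally uniformly in $x$. By the Borel--Cantelli lemma, the event in Lemma \ref{lower}(c) occurs almost surely for all large $n$. Fix a path with these two properties.

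\emph{No local bound holds.} Suppose there are open intervals $\mathcal J\subset[0,1]$ and $\mathcal V\subset\R$, with $\mathcal V$ bounded, such that
\begin{equation}\label{suppose}
|\partial_x^k\Phi_{s,t}(x)|\le C^kM_k\qquad(s,t\in\mathcal J,\ x\in\mathcal V,\ k\ge1).
\end{equation}
For large $n$, $\mathcal J$ contains a window, and hence an interval $I$ as in Lemma \ref{lower}(c). We drop the index $n$ from $k,\xi,\gamma,L$. Let $s$ be the left endpoint of $I$ and put $Z_r=\int_s^r\gamma(u)e^{\ii\xi w_u}du$. Choose $t\in I$ maximizing $|Z_t|$, and put $Z^*=|Z_t|$. Then $Z^*\ge\delta_n$.

Let $y_r=\Psi^n_{s,r}(x)$ and $\tilde y_r=\Psi^{n-1}_{s,r}(x)$. By Lemma \ref{lower}(b) and $L\le\xi$, the total variation of $y$ on $I$ is at most $2\xi^{-2}$. Integration by parts therefore gives
\[
\Big|\int_s^r\gamma(u)e^{\ii\xi(y_u+w_u)}du-Z_re^{\ii\xi x}\Big|\le4Z^*/\xi,\qquad r\in I .
\]
The field $\beta^{n-1}$ contributes at most $L|I|\sup_I|y-\tilde y|\le\xi^{-1}\sup_I|y-\tilde y|$ to $y-\tilde y$. For large $n$ it follows that $\sup_I|y-\tilde y|\le2Z^*$, and then that
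\[
|y_t-\tilde y_t-\re(Z_te^{\ii\xi x})|\le6Z^*/\xi .
\]
With \eqref{tail} we obtain, uniformly in $x\in\mathcal V$,
\begin{equation}\label{expand}
\Phi_{s,t}(x)-\Psi^{n-1}_{s,t}(x)=\re(Z_te^{\ii\xi x})+o(Z^*).
\end{equation}

Let $\tau=\pi/\xi$. Since $(k+2)\tau\le3\pi/n$, for large $n$ there is $x$ with $[x,x+k\tau]\subset\mathcal V$ and $Z_te^{\ii\xi x}=Z^*$. Take the $k$-th finite difference of \eqref{expand} at $x$ with step $\tau$. On the right, its modulus is $2^kZ^*(1+o(1))$. On the left, it is at most $\tau^k(C^k+L^k)M_k$. As $Z^*\ge\delta_n$, we get
\[
2^{k-1}(nL)^k\le\pi^k(C^k+L^k).
\]
This is false for large $n$. So \eqref{suppose} holds for no $\mathcal J$, $\mathcal V$, $C$.

\emph{Generic times.} For a bounded open interval $\mathcal V$ with rational endpoints and $C\in\mathbb N$, let $\mathcal T$ be the set of $t$ such that $|\partial_x^k\Phi_{0,t}|\le C^kM_k$ on $\mathcal V$ for all $k\ge1$. This set is closed. Suppose that it contains an open interval $\mathcal J$. After shrinking $\mathcal J$, the sets $\Phi_{0,s}(\mathcal V)$, $s\in\mathcal J$, contain a common open interval. Also $\partial_x\Phi_{0,s}$ is bounded away from $0$ on $\mathcal V$, uniformly in $s$, by continuity. Lemma \ref{comp}, applied to $\Phi_{s,t}=\Phi_{0,t}\circ(\Phi_{0,s})^{-1}$, then gives a bound of the form \eqref{suppose}, which is impossible.

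So each of the countably many sets $\mathcal T$ is nowhere dense. For $t$ outside their union, $\Phi_{0,t}$ is of class $C^M$ on no open interval.
\end{proof}

We return to general $d$.

\begin{proof}[Proof of Corollary \ref{gevrey}]
The sequence $k!^s$ is derivation closed, so \eqref{C} means $\fM_k\le C^kk!^s$. If \eqref{G} holds, then $\sigma(e^{-L})\ge c(1+L)^{1/2-s}$ for all $L\ge0$. Hence
\[
\fM_k\le C^k\sqrt{k!}\,\sup_{L\ge0}e^{-\theta L}(1+L)^{(s-1/2)k}\le C'^kk!^s .
\]
Conversely, if $\fM_k\le C^kk!^s$, the choice $h=e^{-k}$ gives $\sigma(e^{-k})\ge ck^{1/2-s}$. This implies \eqref{G}, because $\sigma$ is increasing. Now apply Theorem \ref{main}, using $q=\infty$ for the counterexample. In the example,
\[
\sigma(e^{-L})^2=\sum_nH_n^{2s-1}e^{-2H_nL}\asymp(1+L)^{1-2s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{barrier}]
Suppose that $\sum M_k^{-1/k}<\infty$. Since $M_k^{1/k}\asymp k\,m_k^{1/k}$, Cauchy condensation shows that $\nu_l=(m_{2^l})^{-2^{-l}}$, $l\ge0$, is summable. Put
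\[
H_n=2^{-n-1},\qquad\lambda_n=\sqrt{H_n}\sum_{l\ge0}2^{-|n-l|}\nu_l .
\]
Dudley's entropy bound gives $E\sup_{t\le1}|B^H_t|\le CH^{-1/2}$. Hence $\sum_n\lambda_nE\sup_t|B_t^{H_n,n}|<\infty$. This is the continuity condition of \cite{ABP}, and it makes the series \eqref{B} converge uniformly.

Fix $q>1$ and $j\ge0$, and choose $n_0$ with $2^{1-n_0}\le\theta$. For $k\ge\max(j,1)$ define $l$ by $2^l\le k<2^{l+1}$, and let $n=l+n_0$. Then $(k+j)H_n\le\theta$. Since $\sigma(h)\ge\lambda_nh^{H_n}$, it follows that
\[
\fM_{k+j}\le\sqrt{(k+j)!}\,\lambda_n^{-k-j}.
\]
The terms with indices $l$ and $0$ in the definition of $\lambda_n$ show that $\lambda_n^{-1}\le C\sqrt k\,m_k^{1/k}$ and $\lambda_n^{-1}\le Ck^2$. Use the first bound for $k$ factors and the second for $j$ factors. This gives $\fM_{k+j}\le C^kM_k$, which is \eqref{C}.

Now suppose that $\sum M_k^{-1/k}=\infty$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}, $C^M$ contains no non-zero function with compact support. Take $b=(\beta,0,\dots,0)$ with $0\le\beta\in C_c^\infty(\R^d)$ and $\beta(0)>0$. For continuous $w$ and $t>0$, the map $x\mapsto X^x_t-x-w_t$ has compact support and does not vanish at $0$. So it is not in $C^M$.
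\end{proof}

We finish with the endpoint $q=1$. The example adapts the one in \cite[Section 1.3]{GGe}.

\begin{prop}\label{qone}
Let $w$ be any continuous process with $w_0=0$, and let $\alpha\in(0,1)$. There is $b\in L^1([0,1];C_b^\alpha)$ such that \eqref{SDE} with $x=0$ has almost surely more than one solution.
\end{prop}

\begin{proof}
We may take $d=1$. By the Borel--Cantelli lemma there is a deterministic, strictly increasing, absolutely continuous $\rho:[0,1]\to[0,1]$ with $\rho(0)=0$ such that almost surely $|w|\le\rho$ on some interval $[0,t_0]$, $t_0>0$. Put
\[
b(t,x)=2\rho'(t)\rho(t)^{-\alpha}\,\mathrm{sgn}(x)\min(|x|,1)^\alpha .
\]
The map $Y\mapsto\int_0^\cdot b(r,Y_r+w_r)\,dr$ is bounded and order preserving. On $[0,t_0]$ it sends $2\rho$ to a function $\ge2\rho$, and $-2\rho$ to a function $\le-2\rho$. Its iterates therefore converge monotonically to a fixed point $\ge2\rho$ and to a fixed point $\le-2\rho$. Both extend to $[0,1]$ by Carath\'eodory's existence theorem.
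\end{proof}

\appendix
\section{Proof of Lemma \ref{comp}}

(a) Log-convexity gives $m_im_j\le m_1m_{i+j-1}$ for $i,j\ge1$. Hence $m_lm_{k_1}\cdots m_{k_l}\le m_1^lm_k$ whenever $k_1+\dots+k_l=k$ with all $k_i\ge1$. There are $2^{k-1}$ such decompositions of $k$. By Fa\`a di Bruno's formula,
\[
\frac{|D^k(v\circ u)(x)|}{k!}\le\sum_{l=1}^k\ \sum_{k_1+\dots+k_l=k}\Gamma'^lm_l\prod_{i=1}^l\Gamma^{k_i}m_{k_i}\le(2m_1\Gamma\Gamma')^km_k .
\]

(b) The case $k=1$ is clear. Fix $k\ge2$ and put $\rho=(m_k/m_1)^{1/(k-1)}$. By log-convexity, $m_j\le m_1\rho^{j-1}$ for $1\le j\le k$. Let $P$ be the Taylor polynomial of degree $k$ of $u(x+\cdot)-u(x)$, and put $Q(\zeta)=\rho P(\zeta/\rho)$. The $j$-th coefficient of $Q$ is at most $m_1\Gamma^j$ in modulus, and $|Q'(0)|\ge1/\Gamma$. So $Q$ has a holomorphic local inverse, bounded by $1$, on a disc whose radius depends only on $\Gamma$ and $m_1$. The $k$-th coefficient of this inverse is at most $C^k$. The $k$-th Taylor coefficient of $u^{-1}$ at $u(x)$ equals that of $P^{-1}=\rho^{-1}Q^{-1}(\rho\,\cdot)$ at $0$. It is therefore at most $C^k\rho^{k-1}\le C^km_k$. \qed

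\begin{thebibliography}{99}

\bibitem{ABP} O. Amine, D. Ba\~nos, F. Proske, \emph{$C^\infty$-regularization by noise of singular ODE's}, arXiv:1710.05760.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BNP} D. Ba\~nos, T. Nilssen, F. Proske, \emph{Strong existence and higher order Fr\'echet differentiability of stochastic flows of fractional Brownian motion driven SDEs with singular drift}, J. Dynam. Differential Equations 32 (2020).

\bibitem{Be} S. M. Berman, \emph{Harmonic analysis of local times and sample functions of Gaussian processes}, Trans. Amer. Math. Soc. 143 (1969), 269--281.

\bibitem{BLM} O. Butkovsky, K. L\^e, T. Matsuda, \emph{Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts}, arXiv:2611.16344.

\bibitem{CG} R. Catellier, M. Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016).

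\bibitem{Da} A. M. Davie, \emph{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007).

\bibitem{GGe} L. Galeati, M. Gerencs\'er, \emph{Solution theory of fractional SDEs in complete subcritical regimes}, Forum Math. Sigma 13 (2025), e12.

\bibitem{GG1} L. Galeati, M. Gubinelli, \emph{Noiseless regularisation by noise}, Rev. Mat. Iberoam. 38 (2022), 433--502.

\bibitem{GG2} L. Galeati, M. Gubinelli, \emph{Prevalence of $\rho$-irregularity and related properties}, arXiv:2004.00872.

\bibitem{HP} F. A. Harang, N. Perkowski, \emph{$C^\infty$-regularization of ODEs perturbed by noise}, arXiv:2003.05816.

\bibitem{HR} E. Hess-Childs, K. Rowan, \emph{Sharp pathwise nonuniqueness for additive SDEs}, arXiv:2604.23883.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Le} K. L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. 25 (2020).

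\bibitem{Mo} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I, II}, Ann. Scuola Norm. Sup. Pisa 20 (1966).

\bibitem{RS} A. Rainer, G. Schindl, \emph{Equivalence of stability properties for ultradifferentiable function classes}, arXiv:1407.6673.

\bibitem{Rio} E. Rio, \emph{Moment inequalities for sums of dependent random variables under projective conditions}, J. Theoret. Probab. 22 (2009), 146--163.

\bibitem{Sh} A. V. Shaposhnikov, \emph{Some remarks on Davie's uniqueness theorem}, Proc. Edinb. Math. Soc. 59 (2016).

\bibitem{Ve} A. Yu. Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Math. USSR Sb. 39 (1981).

\bibitem{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974).

\end{thebibliography}

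\end{document}
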